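\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\DeclareMathOperator{\enf}{enf}
\newcommand{\Eq}{\mathrm{EQ}}
\newcommand{\eq}{=_{\beta\eta}}
\newcommand{\noteq}{\neq_{\beta\eta}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}_2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{convention}{Convention}
\newtheorem{example}{Example}

\title{The four levels of exp-log normal types\\[4pt]
\large Reading the complexity of extensional equality off the type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilik's exp-log normal form moves the $\beta\eta$-equality of the lambda
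calculus with sums to a restricted class of types, at which normal terms have a
compact syntax. Comparing compact terms syntactically is a sound test for
equality. It is incomplete, and its reach was left undetermined.

We determine, for every type built from arrows, products and sums, what remains
to be decided after this translation. Terms may have free variables of atomic
type. Four cases occur: equality of compact terms is syntactic identity, or it
is coNP-complete, PSPACE-complete or coNEXPTIME-complete. The case can be
computed from the type by inspecting finitely many graphs. In particular, unless
$\mathrm{P}=\mathrm{NP}$, the syntactic test is already complete at every type
that admits a complete polynomial-time test.
\end{abstract}

\noindent\textbf{Keywords:} sum type, eta equality, normal type, compact term,
complexity classification

\section{Introduction}

With arrows and products alone, two lambda terms are $\beta\eta$-equal exactly
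when their long normal forms coincide. With sums this fails. Ilik~\cite{ilik}
proposed to remove as much of the difficulty as possible at the level of types.
He maps each type $\tau$ to an isomorphic type $\enf(\tau)$, its \emph{exp-log
normal form}, and proves that equality at $\tau$ reduces to a specialized
equational theory at $\enf(\tau)$ \cite[Theorem~2]{ilik}. Normal terms of the
new type are written in a syntax of \emph{compact terms}.

\paragraph{Equality of compact terms}
Many equal terms receive the same compact representation, but not all do. Write
$\delta$ for case analysis. The compact terms
\[
 \delta(uz;\ w.xw,\ w.yw)
 \qquad\text{and}\qquad
 \delta\bigl(uz;\ w.\delta(uz;\ w'.xw',\ w'.yw'),\ w.yw\bigr)
\]
are distinct and $\beta\eta$-equal \cite[Example~5]{ilik}. So the reduction
leaves a decision problem at each type, and Ilik asks for a more explicit
description of the fragment that his syntactic test decides. At which types is
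the test complete, and how hard is equality at the others?

\paragraph{Recognizing the hard types}
The answer depends on the type in a delicate way. Allowing free variables of
atomic type, we shall find the following.
\begin{center}
\begin{tabular}{ll}
type $\tau$ & equality of compact terms at $\enf(\tau)$\\ \hline
$(p+q)\to(p+q\to r)\to r$ & syntactic identity\\
$(p\to r+r)\to r$ & coNP-complete\\
$(p\to r+r)\to((p\to q)\to r+r)\to r$ & PSPACE-complete\\
$(p\to r+r)\to((p\to p)\to r+r)\to r$ & coNEXPTIME-complete
\end{tabular}
\end{center}
The last two types differ in one occurrence of an atom. Thus neither the order
of a type nor the position of its sums determines the complexity. What matters
is how values can flow into the terms that are analysed by cases. Our main
result, Theorem~\ref{thm:main}, says that every type behaves like one of these
four, and tells which.

\paragraph{Organization of this paper}
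Section~\ref{sec:level} defines the level of a type and states the
classification. Section~\ref{sec:trees} characterizes equality of compact terms
by evaluation into finite trees. From this characterization we derive the
algorithms in Section~\ref{sec:upper} and the matching lower bounds in
Section~\ref{sec:lower}. Earlier work is discussed in
Section~\ref{sec:conclusion}.

\section{The level of a type}\label{sec:level}

As in \cite{ilik}, types are built from atoms $p,q,r,\dots$ by $\to$, $\times$
and $+$, and $\eq$ includes the full $\eta$-law for sums. The type $\enf(\tau)$
is a product $c$ or a sum $d$ in the grammar
\begin{align*}
 \text{factors}\quad \varphi &::= c\to b, &
 \text{products}\quad c &::= \varphi_1\times\dots\times\varphi_k\quad(k\ge0),\\
 \text{base types}\quad b &::= p\mid d, &
 \text{sums}\quad d &::= c_1+\dots+c_m\quad(m\ge2).
\end{align*}
Since $\tau$ contains no unit type, the empty product occurs only as the $c$ of
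a factor $c\to p$. Such a factor is written $p$ and called \emph{atomic}.

Variables have factors as their types, and $\bar y:c$ denotes a list of
variables, one for each factor of $c$. Compact terms are \emph{tuples} $P$ and
\emph{bodies} $M$:
\[
 P::=\tup{\bar y_1.M_1,\dots,\bar y_k.M_k},\qquad
 M::=xP\mid \iota_iP\mid\delta(xP;\ \bar y_1.M_1,\dots,\bar y_m.M_m).
\]
The tuple has type $\prod_j(c_j\to b_j)$ when $\bar y_j:c_j$ and $M_j:b_j$. Its
components are lambda abstractions, and the $\bar y_j$ are \emph{abstracted}
variables. The body $xP$ has type $p$ when $x:c\to p$ and $P:c$, and $\iota_iP$
has type $c_1+\dots+c_m$ when $P:c_i$. In a case analysis we have
$x:c\to c_1+\dots+c_m$, $P:c$ and $\bar y_i:c_i$, and the branches share a base
type. We call $xP$ its \emph{guard} and the $\bar y_i$ its \emph{pattern}
variables. This is Ilik's syntax, with $m$-ary injections and with names in
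place of indices and weakenings. We identify terms up to renaming of bound
variables.

\begin{convention}
The type $\tau$ is fixed, $s$ is the size of $\enf(\tau)$, and implicit
constants may depend on $\tau$. Free variables of atomic type are called
\emph{parameters}. The problem $\Eq(\tau)$ is to decide whether $P\eq Q$, given
compact terms $P,Q$ of type $\enf(\tau)$ whose free variables are parameters. If
$\enf(\tau)$ is a sum, we regard its terms as tuples with one component and no
binders.
\end{convention}

\paragraph{Symbols and scopes}
A pattern variable depends on the arguments of its guard. To record this, call
every variable a \emph{symbol}. If $f:c\to c_1+\dots+c_m$ is a symbol and
$c'\to b'$ is the $j$-th factor of $c_i$, form a \emph{derived} symbol
\[
 f.i.j\ :\ c\times c'\to b'.
\]
The factors to the left of the arrow are the \emph{places} of a symbol. The
places of $f.i.j$ that come from $c$ are \emph{inherited}; all other places of
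symbols are their \emph{own}. Among the symbols defined so far, those with a sum
as result are \emph{tests} and the others are \emph{operations}. We also count
as operations the injections $\iota_i:c_i\to d$ into the sums occurring in
$\enf(\tau)$; nothing is derived from them. The symbols of a list of variables
$\Gamma$ are its variables, the symbols derived from them, and the injections.

\emph{Scopes} are pairs $(\Gamma,b)$ generated by two rules.
\begin{enumerate}
\item If $c\to b$ is a component of $\enf(\tau)$ and $\bar y:c$, then
  $(\bar y,b)$ is a scope.
\item If $(\Gamma,b)$ is a scope, $c'\to b'$ is an own place of an operation of
  $\Gamma$ with result $b$, and $\bar y:c'$ is fresh, then
  $((\Gamma,\bar y),b')$ is a scope.
\end{enumerate}
Suppose a body of type $b$ lies outside all guards in a term of type
$\enf(\tau)$, and $\Gamma$ lists the variables abstracted above it. By induction
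on its depth, $(\Gamma,b)$ is a scope. We often omit $b$.

\paragraph{The flow graph}
The vertices of the \emph{flow graph} of $\Gamma$ are the base types occurring
in $\enf(\tau)$ and an extra vertex $\star$. Each place $c'\to b'$ of each
symbol $f$ of $\Gamma$ is an edge. It leads from $b'$ to $\star$ if $f$ is a
test, and from $b'$ to the result of $f$ otherwise. We say that it \emph{binds}
the factors of $c'$. Finally we delete all vertices from which $\star$ cannot be
reached, together with their edges.

A factor is \emph{visible} if its result is a sum or an atom that remains in the
graph. An edge is
\begin{itemize}
\item \emph{binding} if it binds a visible factor;
\item \emph{wide} if it is binding or its symbol has another place, and
  \emph{narrow} otherwise;
\item \emph{derived} if its symbol is derived;
\item \emph{abundant} if its symbol is, or is derived from, a variable whose
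  type is shared by more than $s^2$ variables of $\Gamma$.
\end{itemize}
Every test has an own place. Hence the symbol of a narrow derived edge is an
operation $x.i.j$ without own places, where $x$ is a variable with one place.
Two distinct edges with the same source form a \emph{fork}, unless their symbols
are $x.i.j$ and $x.i'.j'$ with $i\ne i'$. Consider the following conditions.
\begin{itemize}
\item[(A)] A wide edge lies on a cycle.
\item[(B)] Some strongly connected component contains a derived edge and both
  edges of a fork.
\item[(C)] Some edge binds a visible factor which either is not atomic, or is an
  atom from which a cycle, a wide edge or an abundant edge can be reached.
\end{itemize}
The \emph{level} of $\Gamma$ is $0$ if it has no test, and $1$ if it has a test
but no binding edge. If it has a binding edge, its level is $3$ when one of (A),
(B), (C) holds, and $2$ otherwise. The level of $\tau$ is the greatest level of
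a scope.

The level of $\Gamma$ depends only on the number of variables of each type,
counted up to $s^2+1$. The two rules generate the finitely many truncated counts
of scopes effectively. So the level of $\tau$ is computable.

\begin{theorem}\label{thm:main}
Let $\tau$ be any type. The relation $\Eq(\tau)$ is syntactic identity if and
only if $\tau$ has level $0$. Under polynomial-time many-one reductions,
$\Eq(\tau)$ is coNP-complete at level~$1$, PSPACE-complete at level~$2$, and
coNEXPTIME-complete at level~$3$.
\end{theorem}

\begin{example}
The four types in the introduction have levels $0,1,2,3$. For the third, the
graph has a narrow edge from $p$ to $\star$, and an edge from $q$ to $\star$
that binds $p$. None of (A), (B), (C) holds. For the fourth, the binding edge
starts at $p$, so (C) holds.
\end{example}

\begin{example}
Let $\tau$ be the third of these types, and consider $\psi\to\tau$. The level
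remains $2$ when $\psi$ is $q\to q$, or $q\to q\times q$, or $q\to q+q$. It
becomes $3$ when $\psi$ is $q\times q\to q$, by (A); when $\psi$ is
$q\to(q\times q)+r$, by (B); and when $\psi$ is $p\to p$, by (C).
\end{example}

\section{$\beta\eta$-Congruence classes and finite trees}\label{sec:trees}

We use one published fact about $\eq$. Equal terms have equal denotations
whenever atoms are interpreted by sets, and unequal terms have different
denotations for some interpretation by finite sets and some valuation of their
free variables. Completeness for sets is due to Dougherty and
Subrahmanyam~\cite{ds}, and the finite model property to Scherer~\cite{scherer}.

Fix a finite set $W$ of variables, called \emph{probes}. It is \emph{full} if it
has a probe of every factor type occurring in $\enf(\tau)$. Tables and trees are
defined together. A \emph{table} for $\prod_j(c_j\to b_j)$ assigns a tree of
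type $b_j$ to each \emph{index} $(j,\bar w)$, where $\bar w:c_j$ is a list of
probes, repetitions allowed. If $f:c\to b$ is an operation and $t$ is a table
for $c$, then $f(t)$ is a tree of type $b$. If $f$ is a test, the tree $f(t)$ is
called a \emph{query}. Here $f$ may come from any variable. An \emph{oracle}
$\chi$ assigns to each query a \emph{tag}, the number of a summand of its
result.

An environment $\rho$ maps each variable $x:c\to b$ to a \emph{head} $(f,t)$.
Here $f$ is a symbol, not an injection, with own places $c$ and result $b$, and
$t$ is a table for its inherited places. A variable is itself a head, with the
empty table. Given $W$ and $\chi$, put
\begin{align*}
 \bigl(\val{\tup{\bar y_1.M_1,\dots,\bar y_k.M_k}}\rho\bigr)(j,\bar w)
   &=\val{M_j}\rho[\bar y_j:=\bar w],\\
 \val{\iota_iP}\rho&=\iota_i(\val P\rho),\\
 \val{xP}\rho&=f(t,\val P\rho)\qquad\text{where }\rho(x)=(f,t),\\
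 \val{\delta(xP;\ \bar y_1.M_1,\dots,\bar y_m.M_m)}\rho
   &=\val{M_i}\rho[y_{ij}:=(f.i.j,t')]_j,
\end{align*}
where in the last line $f(t')=\val{xP}\rho$ and $i=\chi(f(t'))$. Unless an
environment is specified, free variables stand for themselves.

For $W_0\subseteq W$, the \emph{restriction} $r|W_0$ of a tree, table or head is
obtained by deleting, at all depths, the entries whose indices use probes
outside $W_0$.

\begin{lemma}\label{lem:change}
\textup{(a)} Suppose $\chi(g)=\chi_0(g|W_0)$ for every query $g$ asked in an
evaluation with $(W,\chi)$. Then evaluation with $(W_0,\chi_0)$, in the
restricted environment, gives the restricted result.

\textup{(b)} Let $\theta$ be a type-preserving map on variables that fixes the
probes, acting on trees through their symbols. Then
$\theta(\val X_{\chi\circ\theta}\,\rho)=\val X_\chi\,(\theta\rho)$ for every
term or guard $X$.
\end{lemma}
\begin{proof}
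By induction on the term. Restriction and $\theta$ commute with the formation of
trees, and in each case the two oracles select the same branches.
\end{proof}

By (a), we can always enlarge $W$ without losing a difference between two
values: define the new oracle by $g\mapsto\chi(g|W)$.

\begin{theorem}\label{thm:trees}
Two compact terms of the same type, with arbitrary free variables, are
$\beta\eta$-equal if and only if they have the same value for all $W$ and
$\chi$. For unequal terms, a separating $W$ can be chosen full and disjoint from
any given finite set of variables.
\end{theorem}
\begin{proof}
Given $W$ and $\chi$, interpret each atom by the set of trees of that type. By
induction on types, define maps $\up$ from heads to elements of this model and
$\dn$ from elements to trees and tables. At atoms $\dn$ is the identity, and
\[
 \dn(\iota_ia)=\iota_i(\dn a),\qquad
 \bigl(\dn(a_1,\dots,a_k)\bigr)(j,\bar w)=\dn\bigl(a_j(\up\bar w)\bigr).
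\]
Writing $t'=(t,\dn a)$, let $\up(f,t)$ send $a$ to $f(t')$ if $f$ is an
operation, and to $\iota_i\bigl(\up(f.i.j,t')\bigr)_j$ with $i=\chi(f(t'))$ if
$f$ is a test. By induction on $X$, applying $\dn$ to the denotation of $X$
under $\up\circ\rho$ gives $\val X\rho$. So equal terms have equal values.

Conversely, take a finite model and a valuation separating the terms. Let $W$
contain a fresh probe for each element of each factor type of $\enf(\tau)$.
Define partial denotations of heads, trees and tables recursively. A probe
denotes its element and a free variable its valuation. The tree $f(t,t')$
denotes the result of applying the denotation of the head $(f,t)$ to that of
$t'$, and injections denote injections. If $f(t)$ denotes $\iota_ia$, then
$(f.i.j,t)$ denotes the $j$-th component of $a$. A table denotes the tuple of
functions whose graphs it lists, if there is one; this tuple is unique because
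every argument is named by probes.

Let $\chi(g)=i$ when $g$ denotes some $\iota_ia$, and $\chi(g)=1$ otherwise. By
induction on $X$, if the heads in $\rho$ have denotations, then $\val X\rho$
denotes what $X$ denotes under the corresponding valuation. So the two values
differ. Finally, enlarge $W$ by fresh probes to make it full.
\end{proof}

We next locate a difference within a single scope. Each variable in a term has a
symbol. For a free or abstracted variable this is the variable itself. For the
$j$-th pattern variable of the $i$-th branch it is $f.i.j$, where $f$ is the
symbol of the guard. The symbol of $xP$ is that of $x$, and the symbol of
$\iota_iP$ is $\iota_i$.

A \emph{trail} of $P,Q:\enf(\tau)$ is a simultaneous descent through the two
terms. At two tuples it enters the same component of both, renaming the binders
to agree. At a case analysis in either term it enters one branch, and records
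the guard and the number of that branch. At two bodies that are not case
analyses, it either stops or, if they have the same symbol, enters their tuples.
A trail never enters a guard, so the abstracted variables it passes form a scope
$\Gamma$.

Given $W$ and $\chi$, evaluate the recorded guards in order, with $\Gamma$ and
the parameters standing for themselves. The trail \emph{succeeds} if every
recorded guard gets its recorded tag, and the two final bodies have different
symbols or have heads with different inherited tables.

\begin{lemma}\label{lem:trail}
$P\noteq Q$ if and only if some trail succeeds for some $W$ and $\chi$. One may
require $W$ to be full and disjoint from $\Gamma$ and the parameters.
\end{lemma}
\begin{proof}
If a trail succeeds, enlarge $W$ to contain $\Gamma$. The values of the final
bodies differ. They occur in $\val P$ and $\val Q$ under the same sequence of
indices, namely the components and binders passed by the trail. So $P\noteq Q$.

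Conversely, take a full, fresh $W$ and an oracle $\chi$ separating $P$ and $Q$.
Descend while keeping the two values different. At tuples, choose an index
$(j,\bar w)$ where the tables differ, and set $\theta(\bar y_j)=\bar w$. At case
analyses, follow $\chi$. At other bodies, stop if the symbols or the inherited
tables differ; otherwise the tables of the two tuples differ, and we continue.
By Lemma~\ref{lem:change}(b), the resulting trail succeeds for
$(W,\chi\circ\theta)$.
\end{proof}

\section{Deciding equality of compact terms}\label{sec:upper}

At level $0$ no term contains a case analysis, since an outermost one would
exhibit a test in a scope. Two distinct terms then have a trail that records no
guard and ends at different symbols. By Lemma~\ref{lem:trail} they are unequal.

For the other levels, let $n$ be the total size of $P$ and $Q$. Order the
occurrences of subterms in postorder, with each guard before its branches. We
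shall use the following observation twice.
\begin{itemize}
\item[$(*)$] A path from the root of a value can be followed in the term. At a
case analysis, consult the tag of the guard and move to the selected branch. At
an own place, move to the corresponding component. At an inherited place, move
to the guard that introduced the pattern variable. Every move leads to an
earlier occurrence. So at most $n$ tags are consulted, all of earlier guards,
and values have height at most $n$.
\end{itemize}

\begin{proposition}\label{prop:low}
$\Eq(\tau)$ is in coNP at level $1$ and in PSPACE at level $2$.
\end{proposition}
\begin{proof}
Guess a trail, with scope $\Gamma$. We must decide whether it succeeds for some
$\chi$ and some full, fresh $W$. Call a tree \emph{inner} if it is computed
during the evaluation of the recorded guards. This evaluation enters only
selected branches, and stops if a recorded guard gets the wrong tag.

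Inside these guards, every body has its type in the flow graph of $\Gamma$, and
every tuple component fills an edge of that graph. This follows by descending
through the guards. Indeed, suppose a variable abstracted at such an edge is
used. It heads a guard or a body whose type is in the graph, so it is visible.
Then the edge is binding and $\Gamma$ has level $2$. Since (C) fails, the
variable is atomic and contributes no places. The same argument shows that the
variables abstracted at a non-binding edge are unused. So all entries of an
inner tree at a non-binding edge are equal.

\emph{No binding edge.} Let $W_0\subseteq W$ contain one probe of each type.
Restriction to $W_0$ is injective on inner trees. So $\chi_0(g|W_0)=\chi(g)$ is
well defined for inner queries, and by Lemma~\ref{lem:change}(a) a successful
trail also succeeds over $W_0$. Over $W_0$ each subterm is evaluated at most
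once. Store the trees with sharing, and guess the tag of each query when it is
first created. This takes nondeterministic polynomial time, and settles
level~$1$.

From now on $\Gamma$ has level $2$. We first bound the number of probes, and
then the number of inner trees.

\emph{A bounded number of probes.} Let $U$ be the set of vertices reachable from
the visible atoms bound by edges. Since (C) fails, $U$ contains no cycle, and
the edges starting in $U$ are narrow and not abundant. In particular there are
only $O(1)$ paths in $U$.

An inner tree in which a probe $w$ occurs as a symbol is a \emph{chain}
$f_k(\cdots f_1(w)\cdots)$ along such a path, each table having all its entries
equal. This follows by induction on the tree: an immediate subtree containing
$w$ has its type in $U$, so the place it occupies is narrow. Let the
\emph{colour} of $w$ consist of its type and the tags of all chains over $w$
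that end at $\star$. There are $O(1)$ colours.

Suppose we evaluate a subterm of a recorded guard under two assignments of
probes to the variables abstracted inside that guard, and the assignments agree
on colours. Then the same branches are selected. Moreover, the results are
either the same tree without probes as symbols, or chains along the same path
over the two values of one variable. We check this by induction in postorder. A
guard gets the same tag in both evaluations, by the definition of colour. When a
new root is formed, either all corresponding entries are identical, or one entry
is a chain. In the latter case its place is narrow, and we again get two chains
of the required kind.

Binding edges are wide, so entries at such edges are not chains. Consequently
the entries of an inner tree depend only on the colours of their indices.
Restriction to a set $W_0$ of representatives of the colours is therefore
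injective on inner trees. As before, we may assume $W=W_0$, so that $|W|=O(1)$.

\emph{A polynomial number of inner trees.} Place each tree at the vertex given
by its type, and each query at $\star$. Treat the strongly connected components
in topological order. Let $K$ be a component, and let $N\ge1$ bound the number
of inner trees in earlier components. Call an inner tree in $K$ a \emph{seed} if
no place of its root symbol is an edge inside $K$. There are $O(n)$ possible
roots, each with $O(1)$ immediate subtrees, so there are $O(n)\cdot N^{O(1)}$
seeds.

Since (A) fails, all edges inside $K$ are narrow. Every inner tree in $K$ thus
arises from a seed by a sequence of unary operations, of length at most $n$ by
$(*)$. Since (B) fails, there are two cases.
\begin{itemize}
\item \emph{$K$ has no derived edge.} Following the sequence in the term never
  moves to a guard. So the sequence is determined by two occurrences: the body
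  that produces the tree, and the descendant that produces the seed. There are
  at most $n^2$ trees per seed.
\item \emph{$K$ has no fork.} Two different edges of $K$ with the same source
  belong to $x.i.j$ and $x.i'.j'$ with $i\ne i'$. But $x.i.j(t)$ can be inner
  only if $\chi(x(t))=i$. So each inner tree has at most one inner extension by
  an edge of $K$, and there are at most $n+1$ trees per seed.
\end{itemize}
There are $O(1)$ components, hence $n^{O(1)}$ inner trees.

Guess $W$ and evaluate recursively, with a shared store of trees and tags
guessed as before. The store and the recursion stack have polynomial size. So
inequality is in nondeterministic polynomial space, and Savitch's theorem
finishes the proof.
\end{proof}

At level $3$ we have no such structure to use. Instead we show that a separating
set of probes can be shrunk whenever it is very large. This rests on two
standard facts about polynomials.

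\begin{lemma}\label{lem:poly}
\textup{(a)} If $X\subseteq\FF^I$ and $|X|\le2^h$, then every function
$X\to\FF$ is given by a polynomial of degree at most $h$.

\textup{(b)} A nonzero polynomial function over $\FF$ of degree at most $D$ is
nonzero at a point with at most $D$ nonzero coordinates.
\end{lemma}
\begin{proof}
(a) Use induction on $|X|$, the case $|X|\le1$ being clear. Choose a coordinate
or complemented coordinate $z$ such that $X_1=X\cap\{z=1\}$ is nonempty and has
at most $|X|/2$ elements. Interpolate on $X\setminus X_1$ by $A$ of degree at
most $h$, and interpolate the error on $X_1$ by $B$ of degree at most $h-1$.
Take $A+zB$.

(b) Write the polynomial in multilinear form, and set to $1$ exactly the
variables of a monomial of least degree.
\end{proof}

\begin{proposition}\label{prop:high}
Unequal terms are separated using $2^{O(n\log n)}$ probes. Hence $\Eq(\tau)$ is
in coNEXPTIME for every $\tau$.
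\end{proposition}
\begin{proof}
Take a separating pair $(W,\chi)$ with $\omega=|W|$ least, and assume
$\omega\ge2$. An \emph{instance} of a guard assigns probes to the variables
abstracted above it. Pattern variables receive their heads from their guards,
whether or not their branch is selected. The queries of all instances form a set
$X$ of size at most $n\omega^n$. Put $h=\lceil\log_2(n\omega^n)\rceil$.

A \emph{root path} of a tree or table is the sequence of indices and symbols
along a path from its root. Different trees have different sets of root paths.
Use the root paths of members of $X$ as Boolean coordinates of queries. Code
tags by $s$ bits, so that every bit string codes a tag. By
Lemma~\ref{lem:poly}(a), each bit of $\chi$ is given on $X$ by a polynomial of
degree at most $h$. Replace the coefficients by indeterminates $\xi$. Every
value of $\xi$ defines an oracle $\chi_\xi$ on all queries. For the original
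coefficients, all instances and both terms keep their values, by induction in
postorder.

For each instance of one of the first $k$ guards and each tag, consider the
indicator that the instance gets this tag, as a function of $\xi$. Let $D_k$ be
the greatest degree of these functions, with $D_0=0$. By $(*)$, each coordinate
of a query of the $k$-th guard is decided by consulting at most $n$ earlier
tags. It is therefore a sum of products of at most $n$ earlier indicators, and
has degree at most $nD_{k-1}$. Hence
\[
 D_k\le s(1+hnD_{k-1}),\qquad\text{so}\qquad D_k\le(2shn)^k .
\]

Fix a root path that belongs to exactly one of $\val P$ and $\val Q$. The
indicator that this remains so under $\chi_\xi$ is nonzero, and has degree at
most $D=2n(2shn)^n$. By Lemma~\ref{lem:poly}(b), it is nonzero for some $\xi$
with at most $D$ nonzero coefficients. This $\chi_\xi$ depends on at most $hD$
root paths. Let $W_0$ consist of the probes in the indices of these paths and of
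the fixed one. Then $\chi_\xi(g)$ depends only on $g|W_0$, so $W_0$ still
separates the terms, by Lemma~\ref{lem:change}(a). Minimality gives
\[
 \omega\le s(n+1)(hD+1).
\]
Thus $\log\omega=O(n\log n+n\log\log\omega)$, and so $\log\omega=O(n\log n)$.

With this many probes, the number of instances and the size of every value are
$2^{n^{O(1)}}$. So we can guess $W$ and the necessary tags, and evaluate both
terms, in exponential time.
\end{proof}

\section{Lower bounds at every type}\label{sec:lower}

A \emph{formula} is a nest of case analyses whose leaves are $\top$ and $\bot$:
\[
 \Phi::=\top\mid\bot\mid\delta(xP;\ \bar y_1.\Phi_1,\dots,\bar y_m.\Phi_m).
\]
Evaluation gives it a truth value, and it is \emph{satisfiable} if it is true
for some $W$ and $\chi$. By enlargement we may always take $W$ full. We write
$\Phi[M,N]$ for the result of replacing the leaves $\top$ by $M$ and the leaves
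$\bot$ by $N$, without capture.

A \emph{constant} $a$ is a choice of one parameter $a_p$ for each atom.
Different constants use different parameters. Put $a_d=\iota_1a_{c_1}$ for
$d=c_1+\dots+c_m$, and $a_c=\tup{\bar y_j.a_{b_j}}_j$ for
$c=\prod_j(c_j\to b_j)$. We omit the subscripts. When $W$ is full, the value of
$a$ at a base type or a nonempty product contains a parameter of $a$. The values
of different constants at one type have the same shape.

Let $\eps$ be a place of a symbol $f$ of $\Gamma$, and reserve a constant
$e_\eps$ for it. We define $E_\eps[M]$, which applies $f$ with the body $M$ at
the place $\eps$. Suppose $f$ is derived from the variable $x$ through
$x=f_0,f_1,\dots,f_k=f$. Analyse $xP_0$ and enter the branch that provides a
pattern variable $y_1$ with symbol $f_1$. There analyse $y_1P_1$, and continue
in this way up to the application $y_kP_k$, where $y_0=x$. The $k$ guards so
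introduced are \emph{auxiliary}, and each has an \emph{intended} branch. The
tuples $P_0,\dots,P_k$ together fill the places of $f$. Put $\bar y.M$ at
$\eps$, and $e_\eps$ at all other places and in all other branches. For an
injection, $E_\eps[M]$ is simply $\iota_iP_0$.

If $f$ is a test, we finish with $\delta(y_kP_k;\top,\bot,\dots,\bot)$ instead,
and put $\bot$ in the unintended branches. The result is then a formula with
exactly one leaf $\top$. For a walk $\pi=\eps_1\cdots\eps_L$ put
$E_\pi[M]=E_{\eps_L}[\cdots E_{\eps_1}[M]\cdots]$. Binders are fresh, except
where we say that they bind a variable of $M$.

\begin{lemma}\label{lem:embed}
From a derivation of a scope $(\Gamma,b)$, and a formula $\Phi$ whose free
variables are parameters or lie in $\Gamma$, one can construct in polynomial
time an instance $P,Q$ of $\Eq(\tau)$ such that $P\noteq Q$ if and only if
$\Phi$ is satisfiable.
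\end{lemma}
\begin{proof}
Take constants $u,v$ and the bodies $M=\Phi[u,v]$ and $N=v$ of type $b$. By
Theorem~\ref{thm:trees}, they are unequal exactly when $\Phi$ is satisfiable.

Suppose the last step of the derivation adds $\bar y$ at an own place $\eps$.
Replace $M,N$ by $E_\eps[M],E_\eps[N]$, binding $\bar y$ and choosing $e_\eps$
fresh. This preserves equality. If $M\noteq N$, separate them with a full $W$
that avoids $e_\eps$, and enlarge $W$ to contain $\bar y$. Since $\eps$ is an
own place, the queries of the auxiliary guards do not depend on $M$ or $N$. They
are pairwise distinct, and they contain $e_\eps$, so $M$ and $N$ never ask them.
We may therefore give them their intended tags. The two new values then differ
at the index $\bar y$ of $\eps$.

Undo all steps in this way. Finally put the two bodies into the appropriate
component of a tuple of type $\enf(\tau)$, and fill the other components with a
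constant. The same argument applies to this last step.
\end{proof}

So it suffices to prove satisfiability of formulas hard over a scope of the
given level.

\paragraph{Connectives}
Let $x\in\Gamma$ be a test and $\eps$ its first place. The formula
$S[M]=E_\eps[M]$ has no auxiliary guard. Reserve constants $u,v$ and put
\[
 \neg\Phi=\Phi[\bot,\top],\qquad
 \Phi\wedge\Psi=\bigl(S[\Phi[u,v]]\bigr)[\Psi,\bot].
\]
These have their usual meaning if the guards of $S[u]$ and $S[v]$ have tags $1$
and $2$. We enforce this by placing the final formula under these two guards,
with $\bot$ in all other branches. No subformula is duplicated, and each leaf is
replaced by a constant at most once, so Boolean combinations have linear size.

For further constants $a_1,\dots,a_n$, the formulas $S[a_k]$ ask distinct
queries. They can serve as independent propositional variables, so $\Eq(\tau)$
is coNP-hard at every positive level. Also, the construction of
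Lemma~\ref{lem:embed} turns $\delta(xa_1;\bot,\dots,\bot)$ into two distinct
terms that are $\beta\eta$-equal. This proves Theorem~\ref{thm:main} for levels
$0$ and $1$.

\subsection{Quantifiers and memory}

For each visible factor $\varphi=c\to b$, a variable $y:\varphi$ and a constant
$a$, define a formula $T^a_\varphi(y)$. If $b$ is a sum, it is
$\delta(ya;\top,\bot,\dots,\bot)$. Otherwise it is $E_\pi[ya]$, for a fixed path
$\pi$ from $b$ to $\star$. We write $T_\varphi$ when $a$ is one constant
reserved for this purpose.

A wide edge $\eps$ can take a \emph{side input} $N$, giving $E_\eps[M\,|\,N]$.
If its symbol has another place, we put $N$ there instead of $e_\eps$. Otherwise
$\eps$ binds a visible $y:\varphi$, and we use the \emph{split}
$E_\eps[T_\varphi(y)[M,N]]$. In both cases $M$ occurs once. Side inputs will
always evaluate to constants reserved for $\eps$.

To satisfy our formulas, we shall take a full, fresh $W$ with sufficiently many
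probes, prescribe finitely many tags, and give all other queries the tag $1$. A
\emph{run} along a walk $\pi$ ending at $\star$ is the evaluation of $E_\pi[M]$,
possibly with side inputs, on the assumption that its auxiliary guards take
their intended branches. The run \emph{demands} those tags for their queries.
Its last query, which decides its truth value, is its \emph{outlet}. Its
\emph{data} are the entries supplied by $M$ at the first edge and the values of
the side inputs. The truth values used in splits are regarded as given.

An auxiliary guard of $E_\eps$ that precedes the place $\eps$ asks a query whose
entries are constants reserved for $\eps$. Such a query determines both $\eps$
and the guard. We meet all these demands at the outset. The next lemma deals
with the others.

\begin{lemma}\label{lem:runs}
Consider runs along one walk, with side inputs at the same steps, where each
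formula $T_\varphi$ used in a split takes both truth values on $W$. Suppose
certain variables, the \emph{marks}, occur as symbols in every entry supplied at
the first edge, always with the same greatest depth $\ell$, and are introduced
nowhere else in the runs. By prescribing tags only for queries containing marks,
we can meet all remaining demands and make the truth value of a run any chosen
function of its data.
\end{lemma}
\begin{proof}
In a marked query at step $k$, the greatest depth of a mark is $\ell+k$. So the
query determines the step, and its root symbol then determines the guard. Hence
the demands are consistent, and none of them concerns an outlet. Since $W$ is
full and both sides of every split are present, the data can be read off the
outlet. We may therefore prescribe the tags of the outlets independently.
\end{proof}

Different uses of the lemma will have different marks, so their prescriptions
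concern different queries. As a first use, for each visible $\varphi$ take two
probes of that type as marks, and make $T_\varphi$ true on one and false on the
other. When the result of $\varphi$ is a sum, this just means prescribing two
tags.

\paragraph{Quantifiers}
Suppose an edge binds a visible $y:\varphi$, and let $\pi$ be a walk to $\star$
beginning with this edge. With new constants $u',v'$ put
\[
 \forall y.\Phi=E_\pi[\Phi[u',v']],
\]
where the first edge binds $y$. We add to the final formula the four conjuncts
\begin{equation}\label{eq:pins}
 \forall y.\top,\qquad\neg\forall y.\bot,\qquad
 \neg\forall y.T_\varphi(y),\qquad\neg\forall y.\neg T_\varphi(y).
\end{equation}
The four runs have different data. So Lemma~\ref{lem:runs}, with the parameters
of $u',v'$ as marks, makes \eqref{eq:pins} true.

Now consider any $W,\chi$ for which the connectives work and \eqref{eq:pins}
holds. Suppose that, with the other variables fixed, the truth value of $\Phi$
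is a Boolean function of that of $T_\varphi(y)$. There are four such functions,
and $\forall y.\Phi$ has the truth value of the corresponding quantified formula
in \eqref{eq:pins}. So it is true exactly when the function is constantly true.
By induction, reading each Boolean variable $y$ as $T_\varphi(y)$ translates
quantified Boolean formulas correctly. Thus $\Eq(\tau)$ is PSPACE-hard at
level~$2$.

\paragraph{Memory}
At level $3$ we need a formula that looks up an arbitrary function of $n$ bits.

\begin{lemma}\label{lem:memory}
Let $\Gamma$ be a scope of level $3$. In time polynomial in $n$, one can
construct a derivation of a scope containing $\Gamma$, and a formula
$R(\Phi_1,\dots,\Phi_n)$ over it with $n$ input formulas, such that:
\begin{enumerate}
\item for any $W,\chi$, its truth value depends only on the truth values of the
  inputs;
\item every function $\{0,1\}^n\to\{0,1\}$ arises in this way from some $W,\chi$
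  for which the connectives work and \eqref{eq:pins} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
In each construction the inputs are used only to choose between bodies, and
their variables are not captured. This gives the first property. For the second,
let $\sigma\in\{0,1\}^n$ denote the truth values of the inputs.

\emph{Case (A).} Let $\gamma$ be a cycle beginning with a wide edge $\eps$, and
$\beta$ a path from its starting vertex to $\star$. Take $E_{\gamma^n\beta}[z]$
for a new constant $z$. At the start of the $k$-th copy of $\gamma$, supply the
side input $\Phi_k[u_\eps,v_\eps]$, with two constants reserved for $\eps$.
Different $\sigma$ give different data. Apply Lemma~\ref{lem:runs}, with the
parameters of $z$ as marks.

\emph{Case (B), when (A) fails.} All edges inside the component are narrow. Let
$\eps$ be its derived edge, with symbol $x.i.j$. Choose walks $\eta_0,\eta_1$ in
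the component, from the target of $\eps$ to its source, that agree until they
take the two edges of the fork. The walks $\alpha_0=\eta_0\eps\eta_1$ and
$\alpha_1=\eta_1\eps\eta_0$ have the same property and have equal length. With a
new constant $z$, put $M_0=z$ and
\[
 M_k=\delta\bigl(x\tup{\bar w.M_{k-1}};\ \dots,\
      \bar y.\Phi_k\bigl[E_{\alpha_1}[y_j],E_{\alpha_0}[y_j]\bigr],\ \dots\bigr).
\]
The displayed branch is the $i$-th, and the others contain $e_\eps$. The pattern
variable lets both continuations use one copy of $M_{k-1}$, so $M_n$ has linear
size. Let $R=E_\beta[M_n]$, for a path $\beta$ to $\star$.

The intended evaluation of $R$ is a run along
$\eps\alpha_{\sigma_1}\cdots\eps\alpha_{\sigma_n}\beta$, and these walks have
equal length. As in Lemma~\ref{lem:runs}, the depth of $z$ in a query determines
the step at which it is asked. Along $\beta$, the step and the root symbol
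determine the guard. Before $\beta$, the entry of the query spells out the walk
taken so far. Two runs asking the same query thus continue by the same edge or
by the two edges of the fork. By the definition of a fork, they demand the same
tag. So all demands are consistent, and none concerns an outlet. Finally, the
outlet determines $\sigma$, and we prescribe its tag freely.

\emph{Case (C).} Let $y:\varphi$ be the visible variable in question. We
construct formulas $T_1(y),\dots,T_n(y)$ such that, for $k<l$, evaluating
$T_k(w)$ never asks the outlet of the run of $T_l(w)$.
\begin{itemize}
\item If $\varphi$ is not atomic, let $T_k=T_\varphi^{a_k}$ for new constants
  $a_k$. When the result of $\varphi$ is a sum, its only query counts as the
  outlet. The outlet of $T_l$ contains $a_l$, which does not occur in $T_k$.
\item If a wide edge is reachable from the atom $\varphi$, take a walk from
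  $\varphi$ to $\star$ through that edge. Let $T_k$ follow it from $y$, with a
  new constant $a_k$ as side input. The same argument applies.
\item If a cycle $\gamma$ is reachable, let $T_k=E_{\alpha\gamma^k\beta}[y]$,
  where $\alpha$ leads to the cycle and $\beta$ from it to $\star$. The probe
  $w$ lies deeper in the outlet of $T_l$ than in any query of $T_k$.
\item If an abundant edge is reachable, let $\psi$ be the type of its variable.
  Each stage of the derivation of $\Gamma$ adds at most $s$ variables, so more
  than $s$ stages add one of type $\psi$. Two of these end at the same base
  type. The steps between them can be repeated, because available operations
  remain available. This gives, in $O(n)$ steps, a scope containing $\Gamma$ and
  $n$ new variables of type $\psi$. Let $T_k$ follow a walk from $\varphi$ to
  $\star$ through the edge, using the $k$-th new variable there. The outlet of
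  $T_l$ mentions a variable absent from $T_k$.
\end{itemize}
For each $l$ take two new probes $w_l,w_l'$ of type $\varphi$ as marks. Meet the
demands of $T_l$ on both, and give the outlets the tags $1$ and $2$. Apart from
these outlets, the oracle treats the two probes alike as symbols. So $T_l$
differs on $w_l$ and $w_l'$, while every $T_k$ with $k<l$ agrees on them. Hence
$T_1,\dots,T_n$ are linearly independent over $\FF$, as functions on the probes
of type $\varphi$.

Let $\pi$ be a walk to $\star$ whose first edge binds $y$. With new constants
$u'',v''$ put
\[
 R=E_\pi\Bigl[\Bigl(\bigoplus_{k\le n}\bigl(T_k(y)\wedge\Phi_k\bigr)\Bigr)
     [u'',v'']\Bigr].
\]
A balanced parity formula has polynomial size. By linear independence, different
$\sigma$ give different data. Apply Lemma~\ref{lem:runs}, with the parameters of
$u'',v''$ as marks.

It remains to check that the prescriptions are not circular, since the trees of
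a run may depend on the truth values of $T_\varphi$ or $T_k$ on all probes. We
complete $\chi$ in three rounds. The first treats queries containing no
constants except $u$, $v$, the $e_\eps$ and the constant of the $T_\varphi$.
This fixes every $T_\varphi$ on $W$. The second also admits the constants $a_k$,
and fixes every $T_k$ on $W$. The third treats the rest, including the marked
queries of \eqref{eq:pins} and of the outer run of $R$. A query in a run of
$T_l$ that depends on a split contains $a_l$, and so belongs to the second
round. Thus the queries to be prescribed in each round are determined by the
earlier rounds.
\end{proof}

The following problem is NEXPTIME-complete \cite{bfl}. Given a Boolean formula
$B$, is there a function $A:\{0,1\}^n\to\{0,1\}$ such that
\[
 \forall\bar z\,\bar x_1\bar x_2\bar x_3.\quad
 B\bigl(\bar z,\bar x_1,\bar x_2,\bar x_3,
        A(\bar x_1),A(\bar x_2),A(\bar x_3)\bigr)\,?
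\]
Here $\bar z$ is a list of Boolean variables, and each $\bar x_i$ is a list of
$n$ Boolean variables. Translate the displayed sentence using our connectives
and quantifiers, with $R$ for $A$, and add \eqref{eq:pins}. By
Lemma~\ref{lem:memory}, the result is satisfiable exactly when $A$ exists. By
Lemma~\ref{lem:embed}, $\Eq(\tau)$ is coNEXPTIME-hard at level $3$. Together
with Propositions~\ref{prop:low} and~\ref{prop:high}, this completes the proof
of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

\paragraph{Summary of the results}
Ilik's theorem reduces equality at $\tau$ to equality at $\enf(\tau)$. We have
determined the complexity of the resulting problem on compact terms for every
$\tau$. The syntactic test is complete exactly at level $0$, and at every other
type the problem is coNP-hard. So, unless $\mathrm P=\mathrm{NP}$, no
polynomial-time analysis of compact terms can make the test complete at even one
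further type.

All upper bounds apply in particular to closed terms. The lower bounds use
parameters, but these can be internalized by changing the type. If
$p_1,\dots,p_k$ are the atoms of $\tau$ and $o$ is a new atom, a closed compact
term for
\[
 ((p_1\to o)\to o)\to\dots\to((p_k\to o)\to o)\to(\tau\to o)\to o
\]
binds any number of parameters and then supplies a compact term for $\tau$. So
all four cases also occur for closed terms. We have not classified closed terms
at each type, where shortages of inhabitants can lower the complexity. Nor have
we treated unit and empty types, which lie outside the input language of
\cite{ilik}.

\paragraph{Related work}
The normal form of types, the compact syntax, and the proposal to study equality
through the type are Ilik's~\cite{ilik}. Decidability of $\eq$ with sums was
proved by Ghani~\cite{ghani}, and again by Altenkirch, Dybjer, Hofmann and
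Scott~\cite{adhs} and by Lindley~\cite{lindley}. Balat, Di~Cosmo and
Fiore~\cite{bdf} gave extensional normal forms and a normalizer.
Scherer~\cite{scherer} extended decidability to the empty type and proved the
finite model property on which Theorem~\ref{thm:trees} rests. These works treat
all types uniformly, whereas Theorem~\ref{thm:main} separates them by
complexity.

For terms that are not normal, equality is non-elementary even without sums, by
Statman's theorem~\cite{statman79}. Terui~\cite{terui} and
Nguy\~{\^e}n~\cite{nguyen} give sharper results on the cost of normalization.
Our inputs are already compact, so that cost is not counted here. Statman's
hierarchy of simple types under definable reductions~\cite{statman80} is a
precedent for classifying all types, although it concerns a different relation
and has no sums.

Several of our tools are borrowed. The maps $\up$ and $\dn$ are a variant of
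reflection and reification in normalization by evaluation~\cite{bs}.
Lemma~\ref{lem:poly} is folklore, and its first part is familiar from algebraic
proofs of the Sauer--Shelah lemma~\cite{smolensky}. Separating polynomial from
exponential growth by patterns of cycles is a standard method in automata
theory; compare Weber and Seidl~\cite{ws}. In our setting the patterns must also
account for sharing through pattern variables and for tests on bound variables,
which is the purpose of conditions (B) and (C).

\end{document}
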